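\documentclass{amsart}
\usepackage{amssymb,amsmath}
\swapnumbers
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\p{\partial}
\def\e{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}
\title[Chord operators on bordism groups of garlands]
{Chord operators and the graded Poisson algebra on bordism groups of garlands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A garland in an oriented manifold $M^m$ is a collection of closed oriented
$n$-manifolds that are mapped to $M$ and attached to one another at points, in
the pattern of a forest. For odd $n$, Chernov proved that the rational oriented
bordism of the space of garlands is a graded $(m-2n)$-Poisson algebra.

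We give a short proof. The bracket is the cross product followed by operators
that insert one chord. These operators commute in the graded sense, and the
Poisson identities follow formally. Smoothness and transversality are obtained
by translating the pieces of a garland in a Euclidean space containing $M$.
\end{abstract}

\maketitle

\section{Basic definitions and main results}

Throughout, $M$ is a connected oriented smooth $m$-manifold, not necessarily
compact, and $\mathfrak N$ is a set of closed connected oriented smooth
manifolds of one odd dimension $n$. We take $\p M=\emptyset$. (If $M$ has a
boundary, pass to the interior. A collar shows that the bordism groups below do
not change.) We write $\Omega_*$ for oriented bordism, $\Omega_*(\cdot)_\Q$ for
$\Omega_*(\cdot)\otimes\Q$, and $|a|$ for the dimension of a class $a$. The
definitions in this section are those of Chernov~\cite{Chernov}, in shorter
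notation.

\begin{defin}[graphs and garlands]
A {\em graph\/} $\Gamma$ is a finite forest with a manifold $N_i\in\mathfrak N$
assigned to each vertex $i$. Its components are called its {\em trees}. A
{\em diagram\/} on $\Gamma$ consists of a continuous map $F_i:N_i\to M$ for each
vertex $i$, and of two points $p_{ij}\in N_i$, $p_{ji}\in N_j$ for each edge
$\{i,j\}$. The diagrams form a space $P^\Gamma$, the product of the mapping
spaces $C(N_i,M)$ and of copies of the $N_i$. The {\em garlands\/} form the
subspace $G^\Gamma\subset P^\Gamma$ defined by
\[
F_i(p_{ij})=F_j(p_{ji})\quad\text{for every edge }\{i,j\}.
\]
The space $G=G_{\mathfrak N,M}$ is the disjoint union of the $G^\Gamma$ over
all graphs whose vertex set has the form $\{1,\dots,\nu\}$.

It is convenient to admit other vertex sets in intermediate steps. If $\Gamma$
has vertex set $I$ with $\nu$ elements, then each bijection
$\beta:I\to\{1,\dots,\nu\}$ renames the vertices and so maps $G^\Gamma$ to $G$.
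The {\em average\/} of $a\in\Omega_*(G^\Gamma)_\Q$ is
\[
\sigma(a)=\frac1{\nu!}\sum_\beta\beta_*a\in\Omega_*(G)_\Q .
\]
\end{defin}

\begin{defin}[nice maps]
Let $V$ be a compact manifold, possibly with boundary. A continuous map
$f:V\to P^\Gamma$ amounts to continuous maps $F_i:V\times N_i\to M$ and
$p_{ij}:V\to N_i$. It is {\em nice\/} if all of these are smooth.
\end{defin}

\begin{defin}[coincidence manifolds]\label{coincidence}
Let $X$ be an oriented manifold and let $(\phi_1,\phi_2):X\to M\times M$ be
transverse to the diagonal $\Delta$. Along the {\em coincidence manifold\/}
$W=\{\phi_1=\phi_2\}$, the map $\delta=d\phi_2-d\phi_1:TX\to TM$ is onto and has
kernel $TW$. We orient $W$ by requiring that
\begin{equation}\label{split}
TX\cong TW\oplus TM
\end{equation}
preserve orientation, for a splitting in which $\delta$ is the second
projection. This agrees with \cite{Chernov}, where the normal bundle of $\Delta$
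is oriented by the vectors $(-e_k,e_k)$ for a positive frame $(e_k)$ of $M$.
\end{defin}

\begin{defin}[product and bracket]\label{operations}
Let $\Gamma_1,\Gamma_2$ be graphs with vertex sets $I,J$, renamed if necessary
to be disjoint. Let $f_k:V_k\to G^{\Gamma_k}$, $k=1,2$, represent bordism
classes $a$ and $b$. Since
$G^{\Gamma_1}\times G^{\Gamma_2}=G^{\Gamma_1\sqcup\Gamma_2}$, the map
$f_1\times f_2$ represents a class
$a\times b\in\Omega_*(G^{\Gamma_1\sqcup\Gamma_2})$.

Given $i\in I$ and $j\in J$, choose $f_1,f_2$ nice and such that
$F_i:V_1\times N_i\to M$ and $F_j:V_2\times N_j\to M$ are transverse. Let
$W\subset V_1\times N_i\times V_2\times N_j$ be their coincidence manifold. Send
$(v_1,x,v_2,y)\in W$ to the garland made of $f_1(v_1)$, $f_2(v_2)$ and a new
edge $\{i,j\}$ with $p_{ij}=x$, $p_{ji}=y$. The class of this map is denoted by
$A_{ij}(a,b)$. The operations on $\Omega_*(G)_\Q$ are the bilinear extensions of
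\[
a\star b=\sigma(a\times b),\qquad
[a,b]=\sum_{i\in I,\ j\in J}\sigma\bigl(A_{ij}(a,b)\bigr),\qquad
\{a,b\}=(-1)^{|b|(m+1)}[a,b].
\]
\end{defin}

We prove the two main theorems of \cite{Chernov}.

\begin{thm}\label{main0}
The product $\star$ on $\Omega_*(G)_\Q$ has degree zero, is associative, and
satisfies $a\star b=(-1)^{|a||b|}\,b\star a$.
\end{thm}

\begin{thm}\label{main1}
The bracket $\{\cdot,\cdot\}$ is well defined, and
$\bigl(\Omega_*(G)_\Q,\star,\{\cdot,\cdot\}\bigr)$ is a $\Z$-graded
$(m-2n)$-Poisson algebra. That is, for all homogeneous $a,b,c$:
\begin{description}
\item[1] $\{a,b\}=-(-1)^{(|a|-m)(|b|-m)}\{b,a\}$;
\item[2] $\{a,\{b,c\}\}=\{\{a,b\},c\}+(-1)^{(|a|-m)(|b|-m)}\{b,\{a,c\}\}$;
\item[3] $\{a,b\star c\}=\{a,b\}\star c+(-1)^{|b|(|a|-m)}\,b\star\{a,c\}$;
\item[4] $\{a,b\}$ has degree $|a|+|b|+2n-m$.
\end{description}
\end{thm}

\begin{remark}[comparison with the original proof]
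The only earlier proof we know is the one in \cite{Chernov}. There, nice
transverse representatives come from a double induction on homotopies, which
uses the theory of absolute neighborhood retracts and a transversality theorem
of Biasi and Saeki. Each identity then needs its own orientation computation for
the binary operation $A$, followed by a rearrangement of sums over permutations.

Here two explicit formulas, \eqref{translate} and \eqref{perturb}, replace the
induction. The operation $A$ is replaced by operators $D_{ij}$ that act on a
single class. The iterated brackets in the Jacobi identity then become quadratic
expressions in commuting or anticommuting operators, all applied to the same
class $a\times b\times c$. No result of \cite{Chernov} is used. The outside
input consists of three textbook facts, stated in Appendix~\ref{transversality}.
\end{remark}

\begin{remark}[relation to earlier work]
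The bracket is due to Chernov and Rudyak~\cite{CR}, who proved the Jacobi
identity modulo $2$ by cancelling its terms in pairs. The same pairs cancel in
\cite{Chernov} and below. For circles on a surface the construction goes back to
Andersen, Mattes and Reshetikhin~\cite{AMR}. Cattaneo, Fr\"ohlich and
Pedrini~\cite{CFP} outline a version for chord diagrams in higher dimensions.

Several of our tools are familiar. Writing a string topology operation as a
cross product followed by a Gysin map is the approach of Cohen and
Jones~\cite{CJ} and, for geometric cycles, of Chataur~\cite{Chataur}. The
retraction in Appendix~\ref{transversality} plays the role of their tubular
neighborhoods of spaces of figure eights; see also Hingston and Wahl~\cite{HW}.
Translating in Euclidean space and projecting back is the classical way to
achieve transversality~\cite{GP}. Finally, the structure that exists before
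averaging is a graded form of a twisted Poisson algebra.
Schedler~\cite{Schedler} relates such algebras to the classical Yang--Baxter
equation, and our Jacobi computation is the graded analogue of the fact that
this equation holds when the $r^{ij}$ commute.
\end{remark}

\medskip\noindent{\bf Plan of the paper.}
Section~\ref{sectionD} defines the operators $D_{ij}$ and states their sign
rules. Section~\ref{sectionproof} deduces Theorems~\ref{main0} and~\ref{main1}.
Appendix~\ref{transversality} supplies nice transverse representatives, and
Appendix~\ref{proofrules} checks the sign rules.

\section{Operation $D$ on bordism groups of garlands}\label{sectionD}

From now on $\e=(-1)^m$.

\begin{defin}[chords and transversality]
A {\em chord\/} of $\Gamma$ is an ordered pair $ij$ of vertices. A list $E$ of
one or two chords is {\em admissible\/} if adding them to $\Gamma$ as new edges
creates no cycle. (Loops and double edges count as cycles. The two chords may
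share a vertex.) Put $N_E=\prod_{ij\in E}(N_i\times N_j)$. A nice map
$f:V\to G^\Gamma$ gives a smooth map
\[
F_E:V\times N_E\to(M\times M)^E,
\]
whose $ij$-component is $(F_i(v,x),F_j(v,y))$, where $(x,y)$ is the
$ij$-component of the point of $N_E$. We say that $f$ is {\em $E$-transverse\/}
if $F_E$ and its restriction to $\p V\times N_E$ are transverse to $\Delta^E$.
\end{defin}

\begin{defin}[operation $D_{ij}$]\label{Doperation}
Let $ij$ be an admissible chord, and let $\Gamma+ij$ be the graph with the extra
edge. By Theorem~\ref{moving}, any $a\in\Omega_*(G^\Gamma)$ has a nice
$ij$-transverse representative $f:V\to G^\Gamma$. Let
\[
W_{ij}=\{(v,x,y)\in V\times N_i\times N_j\mid F_i(v,x)=F_j(v,y)\},
\]
oriented by \eqref{split}. Adjoining the points $p_{ij}=x$, $p_{ji}=y$ to the
garland $f(v)$ gives a nice map $W_{ij}\to G^{\Gamma+ij}$. We denote its class
by $aD_{ij}$, with the operator {\em on the right}.

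This class depends only on $a$. Indeed, by Theorem~\ref{moving} a bordism
between two such representatives can be made nice and $ij$-transverse without
changing it on the boundary. The same construction applied to this bordism gives
an oriented bordism between the two results. Thus we have a homomorphism
\[
D_{ij}:\Omega_k(G^\Gamma)\to\Omega_{k+2n-m}(G^{\Gamma+ij}),
\]
and it is compatible with renaming the vertices.
\end{defin}

\begin{prop}\label{AviaD}
The class $A_{ij}(a,b)$ is well defined and equals
$(-1)^{|b|}(a\times b)D_{ij}$.
\end{prop}

\begin{proof}
The condition on $f_1,f_2$ in Definition~\ref{operations} says that
$f_1\times f_2$ is $ij$-transverse. Such $f_1,f_2$ exist by
Theorem~\ref{moving}. For any such choice, the two constructions differ only in
the order of the factors $N_i$ and $V_2$. This contributes the sign
$(-1)^{n|b|}=(-1)^{|b|}$.
\end{proof}

The next theorem contains all the remaining geometry. It is proved in
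Appendix~\ref{proofrules}.

\begin{thm}\label{rules}
Let $a\in\Omega_*(G^\Gamma)$, and let $ij$ be an admissible chord of $\Gamma$.
\begin{description}
\item[1] $aD_{ji}=-\e\,aD_{ij}$.
\item[2] If the list $(ij,kl)$ is admissible, then
$aD_{ij}D_{kl}=\e\,aD_{kl}D_{ij}$.
\item[3] If $b$ is a class on a graph disjoint from $\Gamma$, then
\[
b\times(aD_{ij})=(b\times a)D_{ij}\quad\text{and}\quad
(aD_{ij})\times b=\e^{|b|}(a\times b)D_{ij}.
\]
\end{description}
\end{thm}

\section{Proof of Theorems~\ref{main0} and~\ref{main1}}\label{sectionproof}

By multilinearity we may take $a,b,c$ to be classes on three graphs. Rename
their vertex sets $I,J,K$ so that they are disjoint. Put
\[
D_{IJ}=\sum_{i\in I,\ j\in J}D_{ij},\qquad
\la a,b\ra=\e^{|b|}(a\times b)D_{IJ}.
\]
Proposition~\ref{AviaD} gives $\{a,b\}=\sigma\la a,b\ra$. Hence the bracket is
well defined and has degree $2n-m$.

\medskip\noindent{\bf Removing the averages.}
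Neither $\sigma(a\times b)$ nor $\sigma\la a,b\ra$ changes when the vertices of
one argument are renamed. So neither changes when one argument is replaced by
its average. Inner averages can therefore be dropped from any iterated
expression. For example, $\{a,\{b,c\}\}=\sigma\la a,\la b,c\ra\ra$ and
$\{a,b\}\star c=\sigma(\la a,b\ra\times c)$. It thus suffices to prove all the
identities with $\times$ and $\la\cdot,\cdot\ra$ in place of $\star$ and
$\{\cdot,\cdot\}$.

The cross product has degree zero, is associative, and satisfies
$b\times a=(-1)^{|a||b|}a\times b$. This proves Theorem~\ref{main0}.

For Theorem~\ref{main1}, put
\begin{gather*}
z=a\times b\times c,\qquad P=D_{IJ},\qquad Q=D_{IK},\qquad R=D_{JK},\\
s=(-1)^{(|a|-m)(|b|-m)}=(-1)^{|a||b|}\e^{|a|+|b|+1}.
\end{gather*}
The rules cited below are the statements of Theorem~\ref{rules}.

\medskip\noindent{\bf Skew-symmetry.}
By rule 1 we have $D_{JI}=-\e P$. Hence
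\[
\la b,a\ra=\e^{|a|}(b\times a)D_{JI}
=-(-1)^{|a||b|}\e^{|a|+1}(a\times b)P=-s\la a,b\ra .
\]

\medskip\noindent{\bf The Leibniz identity.}
By the definition and rule 3,
\begin{align*}
\la a,b\times c\ra&=\e^{|b|+|c|}\,z(P+Q),\\
\la a,b\ra\times c&=\e^{|b|+|c|}\,zP,\\
(-1)^{|b|(|a|-m)}\,b\times\la a,c\ra&=\e^{|b|+|c|}\,zQ .
\end{align*}
The first line is the sum of the other two.

\medskip\noindent{\bf The Jacobi identity.}
Two chords that join different pairs of the sets $I,J,K$ form an admissible
list. By rule 2, on $z$ any two of $P,Q,R$ commute up to the factor $\e$. Since
$\la b,c\ra$ has degree congruent to $|b|+|c|+m$ modulo $2$, rule 3 gives
\begin{align}
\la a,\la b,c\ra\ra&=\e^{|b|+1}\,zR(P+Q)=\e^{|b|}\,z(PR+QR),\label{J1}\\
\la\la a,b\ra,c\ra&=\e^{|b|}\,z(PQ+PR).\label{J2}
\end{align}
Exchanging $a$ and $b$ in \eqref{J1} replaces $z$ by $(-1)^{|a||b|}z$, replaces
$P$ by $-\e P$, and exchanges $Q$ and $R$. Therefore
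\begin{equation}\label{J3}
s\,\la b,\la a,c\ra\ra=\e^{|b|+1}\,z(-\e PQ+RQ)=\e^{|b|}\,z(-PQ+QR).
\end{equation}
The sum of \eqref{J2} and \eqref{J3} is \eqref{J1}. This proves
Theorem~\ref{main1}.\qed

\begin{remark}[integer coefficients]
Denominators occur only in $\sigma$. So $\times$ and $\la\cdot,\cdot\ra$ define
a graded Poisson algebra over $\Z$ on the quotient of $\Omega_*(G)$ that
identifies each class with its renumberings.
\end{remark}

\appendix

\section{Nice and transverse representatives}\label{transversality}

We use the following standard facts. Here $X$ is a compact manifold, possibly
with boundary, and $Y$ is a manifold without boundary.
\begin{description}
\item[a] $M$ embeds in some $\R^q$, and there is an open neighborhood $U$ of $M$
with a retraction $r:U\to M$ that is a smooth submersion
\cite[Chapter 6]{Lee}. We fix these data.
\item[b] (Whitney approximation.) A continuous map $X\to Y$ whose restriction to
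$\p X$ is smooth can be deformed to a smooth map by an arbitrarily small
homotopy relative to $\p X$ \cite[Chapter 6]{Lee}.
\item[c] (Parametric transversality.) Let $B$ be an open ball. Suppose that a
smooth map $\Phi:X\times B\to Y$ and its restriction to $\p X\times B$ are
transverse to a submanifold of $Y$ without boundary. Then so are $\Phi(\cdot,t)$
and its restriction to $\p X$, for almost every $t\in B$
\cite[Chapter 2, \S3]{GP}.
\end{description}

\begin{thm}\label{moving}
Let $V$ be a compact manifold and let $f:V\to G^\Gamma$ be continuous.
\begin{description}
\item[1] If $f|_{\p V}$ is nice, then $f$ is homotopic relative to $\p V$ to a
nice map.
\item[2] Suppose that $f$ is nice and that $f|_{\p V}$ is $E$-transverse for
every $E$ in a finite set of admissible lists. Then $f$ is homotopic relative to
$\p V$ to a nice map that is $E$-transverse for all these $E$. If $V$ is closed
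and $f$ is a product $f_1\times f_2$ as in Definition~\ref{operations}, the
homotopy can be chosen to be a product as well.
\end{description}
\end{thm}

\begin{proof}
{\bf 1.} Choose a root in each tree of $\Gamma$. For a diagram in $P^\Gamma$,
define vectors $u_i\in\R^q$ by putting $u_i=0$ at the roots and
\begin{equation}\label{translate}
u_j=u_i+F_i(p_{ij})-F_j(p_{ji})\quad\text{if $i$ is the parent of $j$.}
\end{equation}
Every edge joins a vertex to its parent, so the translated maps $F_i+u_i$ form a
garland in $\R^q$. The $u_i$ are continuous on $P^\Gamma$ and vanish on
$G^\Gamma$. Since the $N_i$ are compact, the diagrams for which all $F_i+u_i$
take values in $U$ form an open neighborhood $\mathcal U$ of $G^\Gamma$.
Replacing each $F_i$ by $r\circ(F_i+u_i)$ defines a retraction
$\rho:\mathcal U\to G^\Gamma$. The formulas show that composition with $\rho$
takes nice maps to nice maps.

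Now apply {\bf b} to each of the maps $F_i$ and $p_{ij}$ of $f$ separately,
ignoring the garland condition. This deforms $f$ in $P^\Gamma$, relative to
$\p V$, to a nice map. As $f(V)$ is compact, we can keep the homotopy inside
$\mathcal U$. Compose it with $\rho$.

\medskip
{\bf 2.} Choose a smooth function $\lambda:V\to[0,1]$ with zero set $\p V$,
taking $\lambda=1$ if $V$ is closed. Let $t=(t_T)$ consist of one vector
$t_T\in\R^q$ for each tree $T$ of $\Gamma$. For $t$ in a small ball $B$ about
$0$, define $f^t$ by keeping the points $p_{ij}$ and putting
\begin{equation}\label{perturb}
F_i^t(v,x)=r\bigl(F_i(v,x)+\lambda(v)\,t_T\bigr)\quad\text{for }i\in T.
\end{equation}
All vertices of a tree move by the same vector, so $f^t$ is a nice map to
$G^\Gamma$. Scaling $t$ gives a homotopy to $f$ relative to $\p V$. This
homotopy is a product if $V$ is closed and $f$ is a product.

Fix one of the lists $E$. We claim that the map
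$\Phi:V\times N_E\times B\to(M\times M)^E$ given by the $F_E^t$ satisfies the
hypothesis of {\bf c} for $\Delta^E$. Over $\p V$ this follows from the
assumption on $f|_{\p V}$. To treat the interior, collapse each tree of $\Gamma$
to a point. Then $E$ becomes a forest with one or two edges, and each of these
edges ends in a leaf. So each chord of $E$ has an end in a tree $T$ that
contains no other end of a chord of $E$. Since $r$ is a submersion and
$\lambda>0$, varying $t_T$ moves the corresponding coordinate of $\Phi$ in every
direction of $TM$ and fixes the other coordinates. These directions span a
complement to $T\Delta^E$, which proves the claim. Hence almost every $t\in B$
works for all the lists at once.
\end{proof}

\section{Proof of Theorem~\ref{rules}}\label{proofrules}

In each statement the two sides will be represented by the same map of the same
manifold, so only the orientations have to be compared. Note that
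$N_i\times N_j$ has even dimension and can be moved past any factor without a
sign. Let $f:V\to G^\Gamma$ be a nice $ij$-transverse representative of $a$, and
write $\delta_{ij}=dF_j-dF_i$.

\medskip
{\bf 1.} Exchanging the factors $N_i$ and $N_j$ identifies $W_{ij}$ with
$W_{ji}$. It changes the orientation of the ambient manifold by
$(-1)^{n^2}=-1$. It also replaces $\delta_{ij}$ by $-\delta_{ij}$, which
contributes $\e$.

\medskip
{\bf 2.} By Theorem~\ref{moving} we may take $f$ to be transverse for each of
the lists $ij$, $kl$ and $E=(ij,kl)$. Put $X=V\times N_E$ and
$W=F_E^{-1}(\Delta^E)$. Along $W$ the map
$(\delta_{kl},\delta_{ij}):TX\to TM\oplus TM$ is onto. Hence $\delta_{kl}$ maps
$\ker\delta_{ij}=T(W_{ij}\times N_k\times N_l)$ onto $TM$. This says that the
representative $W_{ij}\to G^{\Gamma+ij}$ of $aD_{ij}$ is $kl$-transverse. Its
coincidence manifold is $W$, so $aD_{ij}D_{kl}$ is represented by the map that
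adjoins both chords to $f(v)$ over $W$. Applying \eqref{split} twice shows that
the orientation of $W$ is given by
\[
TX\cong T(W_{ij}\times N_k\times N_l)\oplus TM\cong TW\oplus TM\oplus TM .
\]
On the last two summands $(\delta_{kl},\delta_{ij})$ is block triangular with
identity diagonal blocks. So $W$ is oriented as the kernel of
$(\delta_{kl},\delta_{ij})$.

By symmetry, $aD_{kl}D_{ij}$ is represented by the same map, with $W$ oriented
as the kernel of $(\delta_{ij},\delta_{kl})$. Exchanging the two copies of $TM$
gives the sign $(-1)^{m^2}=\e$.

\medskip
{\bf 3.} Represent $b$ by a nice map of a closed manifold $V'$. Its product with
$f$, in either order, is $ij$-transverse. The coincidence manifolds are
$V'\times W_{ij}$ and $W_{ij}\times V'$. The first formula follows from
\[
T(V'\times V\times N_i\times N_j)\cong TV'\oplus TW_{ij}\oplus TM .
\]
The second follows from
\[
T(V\times V'\times N_i\times N_j)\cong TW_{ij}\oplus TM\oplus TV',
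\]
because moving $TM$ past $TV'$ gives the sign $\e^{|b|}$.\qed

\end{document}
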